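\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Optimal stability for bounded potentials]{Optimal stability estimates for the magnetic Schr\"odinger operator with bounded potentials}
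\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in dimension $n\ge3$, the Cauchy data of a magnetic Schr\"odinger operator determine the magnetic field with logarithmic stability when the potentials are merely bounded, and we find the optimal exponent. In this class the electric potential is unstable, but its sum with the square of the Coulomb gauge magnetic potential is stable, again with the optimal exponent. We also give estimates for an arbitrary $L^2$ modulus of continuity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge3$, be bounded, open and non-empty. Nothing is assumed about its boundary. Potentials $A\in L^\infty(\Omega;\C^n)$ and $q\in L^\infty(\Omega)$ will always be extended by zero. With $D=-i\nabla$, the operator $L_{A,q}=(D+A)^2+q$ is defined by the bilinear form
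\[
\cB_{A,q}(u,v)=\int (D+A)u\cdot(-D+A)v+quv\,dx ,
\]
and its transpose is $L_{-A,q}$. A solution $u\in H^1(\Omega)$ of $L_{A,q}u=0$ has a trace $[u]$ in $Y=H^1(\Omega)/H^1_0(\Omega)$ and a normal derivative $\cB_{A,q}(u,\cdot)\in Y^*$. These pairs form the Cauchy data set $C_{A,q}$. For two such sets $C_j=C_{A_j,q_j}$ we use, as in \cite{CP},
\[
\dist(C_1,C_2)=\max_{j,k}\sup_{\substack{(f,g)\in C_j\\ \|f\|_Y=1}}\ \inf_{(f',g')\in C_k}\big(\|f-f'\|_Y+\|g-g'\|_{Y^*}\big).
\]
The inverse problem asks for the magnetic field $dA$ and the electric potential $q$. Gauge invariance prevents the recovery of $A$ itself.

Uniqueness was proved by Sun \cite{Su} under a smallness condition, and by Nakamura, Sun and Uhlmann \cite{NSU} without it. Krupchyk and Uhlmann \cite{KU} reached bounded potentials, and Haberman \cite{Ha} treated certain small unbounded ones when $n=3$. Logarithmic stability goes back to Alessandrini \cite{Al} for $A=0$; see \cite{No,IN} for improved exponents and \cite{Ma,KRS} for instability. In the magnetic case it is due to Tzou \cite{Tz}, and \cite{PRT,ZY} contain later results for partial data and smoother potentials.

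The closest work, and to our knowledge the strongest for rough potentials, is that of Caro and Pohjola \cite{CP}. They assume that the $A_j$ are bounded both in $L^\infty$ and in the $L^2$-based Besov space $B^{2,r}_\varepsilon$ of smoothness $\varepsilon\in(0,1)$, and prove that
\[
\|dA_1-dA_2\|_{H^{-1}}\lesssim|\log\dist(C_1,C_2)|^{-c\varepsilon^2/n},
\]
together with estimates for $q_1-q_2$. We remove the Besov assumption and determine the best exponent. Our only hypotheses are that, for some $M\ge1$ and $T\ge1$,
\begin{equation}\label{hyp}
\|A_j\|_{L^\infty},\ \|q_j\|_{L^\infty}\le M,\qquad \dist(C_1,C_2)\le e^{-T}.
\end{equation}
All Sobolev norms are taken on $\R^n$ unless another set is indicated. We write
\[
\omega_f(t)=\sup_{|h|\le t}\|f(\cdot+h)-f\|_{L^2},\qquad A^c=A-\nabla\Delta^{-1}\dv A .
\]

\begin{theorem}\label{th:mag}
If \eqref{hyp} holds and $0\le s\le1$, then
\[
\|dA_1-dA_2\|_{H^{-1-s}}\lesssim T^{-s}\big(\omega_{A_1-A_2}(1/T)+1/T\big)\lesssim T^{-s}.
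\]
\end{theorem}

\begin{theorem}\label{th:el}
Assume \eqref{hyp} and put $\omega=\omega_{A_1}(1/T)+\omega_{A_2}(1/T)$. Then
\begin{align}
\big\|q_1+(A_1^c)^2-q_2-(A_2^c)^2\big\|_{H^{-s}}&\lesssim T^{-s}, &&0<s<1,\label{el1}\\
\|q_1-q_2\|_{H^{-s}}&\lesssim T^{-s}+\omega^{1+2s/n}, &&0<s\le1,\label{el2}\\
\|q_1-q_2\|_{L^2}&\lesssim \omega+\omega_{q_1-q_2}(1/T)+1/T.\label{el3}
\end{align}
\end{theorem}

The implicit constants depend only on $n$, $\Omega$, $M$ and $s$. The next result shows that the powers of $T$ are the right ones.

\begin{theorem}\label{th:opt}
Fix $\Omega$, $M$ and $\varepsilon\in[0,1)$. In each of the following cases there is a sequence of pairs of real potentials in $C_0^\infty(\Omega)$ satisfying \eqref{hyp} with $T\to\infty$.
\begin{itemize}
\item[(a)] $q_j=0$ and $\|dA_1-dA_2\|_{H^{-1-s}}\gtrsim T^{-s-\varepsilon}$ for $0\le s\le 1$.
\item[(b)] $A_j=0$ and $\|q_1-q_2\|_{H^{-s}}\gtrsim T^{-s-\varepsilon}$ for $0\le s\le1$.
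\item[(c)] $q_1-q_2$ converges weakly to a non-zero function.
\end{itemize}
In \textup{(a)} and \textup{(b)}, if $\varepsilon>0$, the potentials have norm at most $M$ in every $B^{2,r}_\varepsilon$.
\end{theorem}

In the class of \cite{CP} one has $\omega\lesssim T^{-\varepsilon}$. The four exponents of $1/T$ obtained there change as follows. Here $c<1$, $\theta<2/n$ and $1-\varepsilon<\delta<1$, and the last row also assumes $q_j$ bounded in $B^{2,r}_\varepsilon$.
\[
\begin{array}{l|c|c}
\text{norm}&\text{in \cite{CP}}&\text{here}\\ \hline
dA_1-dA_2\text{ in }H^{-1}&c\varepsilon^2/n&\varepsilon\\
dA_1-dA_2\text{ in }B^{2,r}_{-\delta}&c\varepsilon(\delta-1+\varepsilon)/n&\delta-1+\varepsilon\\
q_1-q_2\text{ in }H^{-s}&c\theta\varepsilon^3s/n^2&\min\{s,\ \varepsilon(1+2s/n)\}\\
q_1-q_2\text{ in }B^{2,r}_0&c\theta\varepsilon^4/n^2&\varepsilon
\end{array}
\]
The second and fourth rows follow by summing the bound $\min(T^{-\varepsilon},2^{-j\varepsilon})$ for the dyadic pieces. In the fourth row this costs a factor $\log T$ when $r<2$. The exponents in rows one, two and four are optimal, and so is the one in row three when $s\le n\varepsilon/(n-2\varepsilon)$. By Theorem \ref{th:opt}(c), the term containing $\omega$ cannot be dropped from \eqref{el2}. We do not know whether its power $1+2s/n$ is optimal.

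Let us describe the proof. Complex geometric optics solutions recover one Fourier coefficient at a time. Adding up the errors costs a power of the frequency that depends on $n$, and the errors are small only if $A$ can be approximated by smooth fields. We use instead functions $S(x,y)$ which solve the first equation in $x$ and the transposed second equation in $y$, and which grow like $e^{C\tau|x-y|}$. One such function tests all frequencies below $\tau$ at once, at a cost $e^{C\tau}$. The existence of enough of them is an $L^2$ estimate for a pair of commuting operators. Its weight is convex and comparable to $\tau|x-y|+\sigma(|x|^2+|y|^2)$. The parameter $\sigma$ absorbs bounded first order terms, and $n\ge3$ enters through an inequality between the eigenvalues of the Hessian of the weight.

The functional analytic scheme is H\"ormander's method for $\bar\p$ \cite{Ho}, and Lemma \ref{lem:melin} is in the spirit of Melin's inequality \cite{Me}. Convexifying a weight to absorb lower order terms is familiar from \cite{KSU,KU,CR}, and the weight $|x-y|$ from interaction Morawetz estimates \cite{CKSTT}. Comparing the two operators in a larger ball after a change of gauge follows \cite{KU,CP}. Solutions of two equations in separate variables are also used in \cite{OA}, for uniqueness with smooth metrics, and operator-valued tests of the integral identity appear in \cite{CJLT}. We use no result from these last two papers.

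Section \ref{sec:bd} contains the integral estimate and the choice of gauge. In Section \ref{sec:prod} we bound the low frequencies of the differences of the potentials. Theorems \ref{th:mag} and \ref{th:el} follow in Sections \ref{sec:mag} and \ref{sec:el}. The key weighted estimate is proved in Section \ref{sec:key}, and Theorem \ref{th:opt} in Section \ref{sec:opt}.

\section{From the boundary to the interior}\label{sec:bd}

We write $\|\cdot\|$ for $L^2$ norms, $\jb{t}=(1+|t|^2)^{1/2}$, and
\[
\|f\|_{\pm1,\tau}=\|(\tau^2+|D|^2)^{\pm1/2}f\|.
\]
The ball of radius $r$ centred at the origin is $B_r$, and $\ov\Omega\subset B_R$. Fix a smooth, radially non-increasing function $m$, equal to $1$ on $B_1$ and supported in $B_2$, and put $m_\lambda=m(D/\lambda)$. Fix a radial mollifier $\rho\in C_0^\infty(B_1)$ and put $\rho_\tau=\tau^n\rho(\tau\cdot)$. Then
\begin{equation}\label{mean}
u-\rho_\tau*u=\Gamma_\tau*\Delta u,\qquad \supp\Gamma_\tau\subset B_{1/\tau},\quad\|\Gamma_\tau\|_{L^1}\le C\tau^{-2},
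\end{equation}
where $\Gamma_\tau$ is the Newton kernel minus its mollification. Cut-off functions take values in $[0,1]$. Unless stated otherwise, they vary on the unit scale, with derivatives bounded in terms of $n$.

A large parameter $\sigma\ge M^2$ will be chosen in terms of $n$ and $M$. \emph{Constants $C$ depend only on $n$ and $M$. Constants $C_*$ may also depend on $\sigma$ and $R$.} The parameter $\tau$ is always larger than a constant $\tau_0$ of the second kind. Set $a=A_1-A_2$ and $w=e^{\sigma|x|^2}$.

\begin{proposition}\label{prop:int}
Let $\gamma-1\in W^{1,2n}(\R^n)$ have compact support, and put $b=\gamma a-D\gamma$. Let $u_1,u_2$ be $H^1$ solutions of $L_{A_1,q_1}u_1=0$ and $L_{-A_2,q_2}u_2=0$ in a ball containing $\ov\Omega\cup\supp(\gamma-1)$. Then
\begin{multline*}
\Big|\int b\cdot(u_2Du_1-u_1Du_2)+\big(b\cdot(A_1+A_2)+\gamma(q_1-q_2)\big)u_1u_2\,dx\Big|\\
\le Ce^{-T}\|u_1\|_{H^1(\Omega)}\|u_2\|_{H^1(\Omega)}.
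\end{multline*}
\end{proposition}

\begin{proof}
For $\gamma=1$ this is \cite[Proposition 2.1]{CP}, applied to $u_1$ and $\ov{u_2}$. In general
\begin{align*}
(-D+A_1)(\gamma u_2)&=\gamma(-D+A_2)u_2+bu_2,\\
(D+A_2)(\gamma u_1)&=\gamma(D+A_1)u_1-bu_1 .
\end{align*}
So the integral equals $\cB_{A_1,q_1}(u_1,\gamma u_2)-\cB_{A_2,q_2}(\gamma u_1,u_2)$, with the forms taken over the ball. By the equations, this does not depend on $\gamma$.
\end{proof}

We choose $\gamma$ so that $b$ is almost divergence free with respect to the weight $w^2$. At this stage we do not require $\gamma$ to be invertible.

\begin{lemma}\label{lem:gauge}
There are $R_1\in(R,C_*)$ and $\gamma$, with $\gamma-1$ supported in $B_{R_1}$, such that $b=\gamma a-D\gamma$ satisfies
\begin{equation}\label{div}
\|w^{-1}\dv(w^2b)\|\le\|wb\|_{H^{-1}} .
\end{equation}
For each $p<\infty$, the norms $\|\gamma-1\|_{W^{1,p}}$ and $\|\dv b\|_{L^p}$ are bounded in terms of $n,M,\sigma,R,p$.
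\end{lemma}

\begin{proof}
Let $Z=w\nabla w^{-1}=\nabla-2\sigma x$ and
\begin{equation}\label{osc}
\mathsf H=Z^*\cdot Z=-\Delta+4\sigma^2|x|^2+2n\sigma=Z\cdot Z^*+4n\sigma .
\end{equation}
Since $2M<(4n\sigma)^{1/2}$, the Lax--Milgram theorem gives $u$ with $\|Zu\|\le C_*$ such that $\beta_0=wa+au+iZu$ satisfies $Z^*\cdot\beta_0=0$. Put $h=u/w$, so that $\beta_0=w(a(1+h)-Dh)$. By elliptic regularity, $h$ is locally bounded in each $W^{1,p}$, and in each $C^k$ away from $\ov{B_R}$.

For $|x|>R$ we have $\mathsf Hu=0$ and $\beta_0=iZu$. Hence $(\mathsf H-4\sigma)\beta_0=0$ there. The potential in this equation is at least $4\sigma^2|x|^2$. Caccioppoli's inequality and interior regularity give, for $L\ge R+3$,
\[
L\|\beta_0\|_{L^2(|x|>L)}\le C\|\beta_0\|_{L^2(R+1<|x|<R+2)}\le C_*\|\beta_0\|_{H^{-1}(B_{R+3})}.
\]
Integrating $|h|^2\dv(xw^2)$ by parts over $|x|>L$ gives
\[
2\sigma\||x|wh\|_{L^2(|x|>L)}\le\|w\nabla h\|_{L^2(|x|>L)}=\|\beta_0\|_{L^2(|x|>L)}.
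\]
Take $\gamma=1+\chi_Lh$, where $\chi_L\in C_0^\infty(B_{L+1})$ equals $1$ on $B_L$. Then $wb=\beta_0$ on $B_L$, and
\[
w^{-1}\dv(w^2b)=iw\big(2\nabla\chi_L\cdot\nabla h+h\Delta\chi_L+4\sigma h\,x\cdot\nabla\chi_L\big).
\]
The $L^2$ norm of this function is at most $C_*L^{-1}\|wb\|_{H^{-1}}$. Choose $L$ large and $R_1=L+1$. The last identity also bounds $\dv b$ in $L^p$.
\end{proof}

From now on $\gamma$ is fixed. The quantities to be estimated are
\begin{equation}\label{bv}
\beta=wb,\qquad \nu=w\big(b\cdot\mathsf A+\gamma(q_1-q_2)\big),\qquad\text{where }\mathsf A=A_1^c+A_2^c.
\end{equation}
They are supported in $B_{R_1}$. The functions $\beta$, $\nu$ and $\mathsf A$ are bounded in $L^p$ for every $1<p<\infty$.

To work with $H^2$ solutions, we remove the divergence of the high frequencies of $A_j$. Call a function $\alpha$ \emph{$\tau$-bounded} if the averages of $|\alpha|^{2n}$ over all balls of radius $1/\tau$ are at most $C$. By the H\"older and Sobolev inequalities on these balls, such a function satisfies
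\begin{equation}\label{mult}
\|\alpha f\|\le C\tau^{-1}\|f\|_{1,\tau}.
\end{equation}
Put $R_*=R_1+2$, let $\chi_1\in C_0^\infty(B_{R_*})$ equal $1$ on $B_{R_1+1}$, and define
\[
\theta_j=\chi_1\Delta^{-1}\dv(1-m_\tau)A_j,\qquad A_j^\tau=A_j-\nabla\theta_j .
\]
The kernel of $\Delta^{-1}\dv(1-m_\tau)$ is $\tau^{n-1}k(\tau x)$, where $k$ is integrable and decays rapidly at infinity with all its derivatives. Its gradient is a Calder\'on--Zygmund kernel. Consequently $|\theta_j|\le C/\tau$, the functions $|\nabla\theta_j|^2$ and $|A_j^\tau|^2$ are $\tau$-bounded, and $|\dv A_j^\tau|\le C\tau$. Thus
\[
\cL_1=L_{A_1^\tau,q_1},\qquad\cL_2=L_{-A_2^\tau,q_2},
\]
and their formal adjoints, all have the form
\begin{equation}\label{form}
-\Delta+\alpha\cdot\nabla+U,\qquad \alpha\text{ and }U/\tau\text{ $\tau$-bounded and supported in }B_{R_*}.
\end{equation}
If $\cL_ku_k=0$, then $e^{-i\theta_1}u_1$ and $e^{i\theta_2}u_2$ solve the equations of Proposition \ref{prop:int}.

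Let $\nu^\tau$ be defined like $\nu$, with $A_1^\tau+A_2^\tau$ in place of $\mathsf A$. Then $\nu^\tau-\nu=\beta\cdot m_\tau(A_1+A_2-\mathsf A)$. By Bernstein's inequality, the second factor is $O(\tau^{1/2})$ and its gradient is $O(\tau^{3/2})$. Its spectrum lies in $B_{2\tau}$. So for $\lambda\ge\tau$,
\begin{equation}\label{nutau}
\begin{aligned}
\|m_\lambda(\nu^\tau-\nu)\|&\le C_*\tau^{1/2}\|m_{4\lambda}\beta\|,\\
\|\nu^\tau-\nu\|_{-1,\tau}&\le C_*\tau^{1/2}\|\beta\|_{-1,\tau}.
\end{aligned}
\end{equation}

\section{Solutions on the product space}\label{sec:prod}

The goal of this section is to bound the first of the quantities
\[
E(\tau)=\tau\|m_\tau\beta\|+\|m_\tau\nu\|,\qquad \cF(\tau)=\tau\|\beta\|_{-1,\tau}+\|\nu\|_{-1,\tau}
\]
by the second. The trivial bound is $E(\tau)\le C\tau\cF(\tau)$, and we gain a full power of $\tau$.

\begin{proposition}\label{prop:main}
If $\sigma$ is large enough in terms of $n$ and $M$, then for all $\tau\ge\tau_0$,
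\[
E(\tau)\le C_*\big(\cF(\tau)+e^{C_*\tau-T}\big).
\]
\end{proposition}

On $\R^n_x\times\R^n_y$ we also use the coordinates $X=(x+y)/2$ and $z=x-y$. The indices $k=1,2$ on $\nabla_k$, $\Delta_k$, $\cL_k$ refer to $x$ and $y$ respectively, and $m_\lambda$ acts in $X$. The weight is
\[
\phi=\psi(z)+\frac\sigma2(|x|^2+|y|^2)=\psi(z)+\frac\sigma4|z|^2+\sigma|X|^2,
\]
where
\[
\psi(z)=K\int_0^{\tau|z|}\!\!\int_0^r\jb t^{-9/8}\,dt\,dr
\]
and $K=K(n)\ge4$ is fixed in Lemma \ref{lem:melin}. The function $\psi$ is smooth, with $|\p^\alpha\psi|\le C_\alpha\tau^{|\alpha|}\jb{\tau z}^{1-|\alpha|}$. Moreover $|\nabla\psi|\ge2\tau$ for $\tau|z|\ge1$, so $\psi\ge2\tau|z|-2$.

Write $\|S\|_\phi=\|e^{-\phi}S\|$ and
\[
\cK=\{S:\ \|S\|_\phi<\infty,\ \cL_1S=\cL_2S=0\}.
\]
Fix a cut-off $\chi\in C_0^\infty(B_{R_*+1}\times B_{R_*+1})$ equal to $1$ on $B_{R_*}\times B_{R_*}$. The key fact is that a functional which is small on $\cK$ is small on approximate solutions of $\Delta_1S=\Delta_2S=0$.

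\begin{proposition}\label{prop:key}
There are $\sigma_0(n,M)$ and $\Lambda(n)\ge1$ such that the following holds for $\sigma\ge\sigma_0$ and $\tau\ge\tau_0$. Let $G\in L^2$ be supported in $B_{R_*}\times B_{R_*}$, and suppose that $|\jb{e^{-\phi}S,G}|\le\delta\|S\|_\phi$ for all $S\in\cK$. Then every smooth $S$ supported in $\supp\chi$ satisfies
\begin{multline*}
|\jb{e^{-\phi}S,G}|\le\Big(C\sigma^{-1/2}\|m_\tau G\|+C_*\big(\tau^{-1/8}\|m_{\Lambda\tau}G\|+\tau^{-1}\|G\|+\delta\big)\Big)\\
\times\Big(\|S\|_\phi+\tau^{-1}\sum_k\|\Delta_kS\|_\phi\Big).
\end{multline*}
\end{proposition}

The proof is given in Section \ref{sec:key}. We shall apply it to a smoothed version of the functional
\[
I(S)=\int w^{-1}\big(2\beta\cdot D_zS+\nu^\tau S\big)\big|_{z=0}\,dX .
\]
Write $\cF=\cF(\tau)$. By \eqref{nutau},
\begin{equation}\label{Ibound}
|I(S)|\le C_*\tau\cF\,[S],\qquad [S]=\sum_{|\alpha|\le2}\tau^{-|\alpha|}\|\p^\alpha S|_{z=0}\|_{L^2(B_{R_1+1})}.
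\end{equation}
Let $\varrho=\varrho_1\varrho_2$, where $\varrho_k$ is convolution with $\rho_\tau$ in the $k$-th variable.

\begin{lemma}\label{lem:trace}
For $S\in\cK$ we have $|I(\varrho S)|\le C_*(\tau^{n/2}\cF+e^{C_*\tau-T})\|S\|_\phi$.
\end{lemma}

\begin{proof}
Dilate a ball of radius $4/\tau$ onto $B_4$. By \eqref{form}, a solution of $\cL_ku=0$ becomes a solution of $\Delta u=\tau^{-1}(\tilde\alpha\cdot\nabla u+\tilde Uu)$, with coefficients bounded in $L^{2n}$. Interior regularity and \eqref{mean} give
\begin{equation}\label{interior}
\|u\|_{W^{2,2n}(B_3)}+\tau\|u-\rho*u\|_{W^{2,2n}(B_1)}\le C\|u\|_{L^2(B_4)}.
\end{equation}
In particular these bounds hold in $C^1$ and in $H^2$.

On $B_4\times B_4$ take the singular value decomposition $S=\sum s_le_l\otimes e_l'$. Both orthonormal families consist of solutions. Suppose that $O$ maps solutions boundedly into $L^2(B_1)$, and that $O'$ maps them boundedly into $C(B_1)$. Bessel's inequality gives $\sum_l|O'e_l'(x)|^2\le\|O'\|^2$. By Cauchy--Schwarz,
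\[
\Big\|\sum s_l(Oe_l)(O'e_l')\Big\|_{L^2(B_1)}\le\|O\|\,\|O'\|\,\|S\|_{L^2(B_4\times B_4)}.
\]
The same holds with the two variables exchanged. A derivative of order at most two has order at most one in one of the variables. So this inequality applies to all such derivatives of $S$ and of
\[
S-\varrho S=(1-\varrho_1)S+\varrho_1(1-\varrho_2)S .
\]
Undo the dilation and sum over a cover of $B_{R_1+1}$. Since $\phi\le C_*$ on the sets involved,
\begin{equation}\label{traces}
[S]+\tau[S-\varrho S]\le C_*\tau^{n/2}\|S\|_\phi .
\end{equation}

Let $I'(S)$ be $I(S)$ with the factor $e^{i(\theta_2-\theta_1)}$ inserted in the integrand. By \eqref{mult}, multiplication by $e^{i(\theta_2-\theta_1)}-1$ has norm at most $C/\tau$ for $\|\cdot\|_{1,\tau}$. Hence \eqref{Ibound} and \eqref{traces} give
\[
|I'(S)-I(\varrho S)|\le C_*\tau^{n/2}\cF\|S\|_\phi .
\]
Now take the singular value decomposition of $S$ on $B_{R_*}\times B_{R_*}$, where $\phi\le C_*\tau$. The number $I'(e_l\otimes e_l')$ is the integral of Proposition \ref{prop:int} for $e^{-i\theta_1}e_l$ and $e^{i\theta_2}e_l'$. By \eqref{interior} and Bessel's inequality, the squares of the $H^1(\Omega)$ norms of these functions have sum at most $C_*\tau^{n+2}$. Therefore $|I'(S)|\le C_*e^{C_*\tau-T}\|S\|_\phi$.
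\end{proof}

Next we build approximate solutions of the free system with prescribed values on the diagonal. Put
\[
\cE=\big(\tau^2\|m_\tau\beta\|^2+\|m_\tau\nu^\tau\|^2\big)^{1/2}.
\]

\begin{lemma}\label{lem:free}
There is a smooth $S_0$ with $I(S_0)=\cE^2$ and
\[
\|\chi S_0\|_\phi+\tau^{-1}\sum_k\|\Delta_k(\chi S_0)\|_\phi\le C\tau^{-n/2}(\cE+\cF),
\]
and such that $[S_0-\varrho S_0]\le C_*\tau^{-1}(\cE+\cF)$.
\end{lemma}

\begin{proof}
Let $j_l$ be the entire function for which $j_l(t^2)$ is the mean of $e^{t\vartheta_1}$ over $\vartheta\in S^{l-1}$. It satisfies $4tj_l''+2lj_l'=j_l$ and $j_l'=j_{l+2}/(2l)$. For $l\ge n-1$ and $f$ entire, define
\[
J_lf(X,z)=j_l\Big(\tfrac14\big((z\cdot\nabla_X)^2-|z|^2\Delta_X\big)\Big)f(X).
\]
This is the mean of $f(X+i\zeta)$, where $\zeta$ is $|z|/2$ times the projection of a uniformly distributed point of $S^{l-1}$ onto $\R^{n-1}\cong z^\perp$. Set
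\[
f=w\,m_\tau^2\ov{\nu^\tau},\qquad Y=w\,m_\tau^2\ov\beta,\qquad S_0=J_{n-1}f+\tfrac i2\tau^2z\cdot J_{n+1}Y .
\]
At $z=0$ we have $S_0=f$ and $2D_zS_0=\tau^2Y$, so $I(S_0)=\cE^2$. We claim that
\begin{equation}\label{freeeq}
\begin{aligned}
\nabla_X\cdot\nabla_zS_0&=\tfrac i2\tau^2J_{n+1}\dv Y,\\
(\Delta_z+\tfrac14\Delta_X)S_0&=\tfrac{i\tau^2}{4(n+1)}\,z\cdot J_{n+3}\nabla\dv Y .
\end{aligned}
\end{equation}
It is enough to check this when $f$ and $Y$ are multiples of $e^{i\xi\cdot X}$, since polynomials and then entire functions follow. In that case the argument of $j_l$ is $t=\frac14(|z|^2|\xi|^2-(z\cdot\xi)^2)$. It satisfies $\xi\cdot\nabla_zt=0$, $|\nabla_zt|^2=|\xi|^2t$ and $\Delta_zt=\frac{n-1}2|\xi|^2$. Thus
\[
(\Delta_z-\tfrac14|\xi|^2)j_l(t)=\tfrac12(n-1-l)|\xi|^2j_l'(t),
\]
and \eqref{freeeq} follows from the product rule. Note that $\Delta_1$ and $\Delta_2$ are the sum and the difference of the two operators in \eqref{freeeq}.

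Write $\dv Y=w\mathsf e$, so that $\mathsf e=(\nabla+2\sigma X)\cdot m_\tau^2\ov\beta$ has spectrum in $B_{2\tau}$. Commuting $m_\tau^2$ with $X$ and using \eqref{div}, we get
\[
\|\mathsf e\|\le\|\beta\|_{H^{-1}}+C\sigma\tau^{-1}\|m_\tau\beta\|\le C\tau^{-1}(\cE+\cF).
\]
If $g$ has spectrum in $B_{2\tau}$, then $\|g(\cdot+i\zeta)\|\le e^{2\tau|\zeta|}\|g\|$. Also $|w(X+i\zeta)|\le w(X)$, and on the bounded sets considered each derivative of $w$ costs at most $C\tau$, because $\tau\ge\tau_0$. Derivatives in $z$ are computed from $j_l'=j_{l+2}/(2l)$. We conclude that, for $|z|\le2R_*+2$ and $|\alpha|\le2$,
\begin{multline*}
\|w^{-1}\p^\alpha S_0(\cdot,z)\|_{L^2(B_{R_*+1})}+\tau^{-1}\|w^{-1}\p^\alpha\Delta_kS_0(\cdot,z)\|_{L^2(B_{R_*+1})}\\
\le C\tau^{|\alpha|}\jb{\tau z}^3e^{\tau|z|}(\cE+\cF).
\end{multline*}
Since $e^{-\phi}\le Cw(X)^{-1}e^{-2\tau|z|}$, integration in $z$ gives the first estimate. The second follows from \eqref{mean}, applied in each variable.
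\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Define $G$ by $\jb{e^{-\phi}S,G}=I(\varrho S)$. With $\kappa(X,z)=\rho_\tau(X+z/2)\rho_\tau(X-z/2)$ and convolution in $X$,
\[
\ov G=e^{\psi+\sigma|z|^2/4}\,w\,\big(\kappa*(\nu^\tau/w)-2D_z\kappa*(\beta/w)\big).
\]
Here $|z|\le2/\tau$, so the exponential is at most $C$. Also $\|\p^\alpha\kappa(\cdot,z)\|_{L^1}\le C_\alpha\tau^{n+|\alpha|}$. Cancelling $w$ against $1/w$ produces an error whose kernel has the extra factor $w(X)/w(X')-1$. On the support, this factor is at most $C_*/\tau$ and its gradient is at most $C_*$. So the error has $L^2$ norm at most $C_*\tau^{n/2}\cF$, and
\begin{align*}
\|m_\lambda G\|&\le C\tau^{n/2}\big(\tau\|m_\lambda\beta\|+\|m_\lambda\nu^\tau\|\big)+C_*\tau^{n/2}\cF,\\
\|G\|&\le C_*\tau^{n/2+1}\cF .
\end{align*}
Apply Proposition \ref{prop:key} to $\chi S_0$, with $\delta$ given by Lemma \ref{lem:trace}. By Lemma \ref{lem:free}, \eqref{Ibound} and \eqref{nutau},
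\begin{align*}
\cE^2&=I(\varrho S_0)+I(S_0-\varrho S_0)\\
&\le\Big(C\sigma^{-1/2}\cE+C_*\big(\tau^{-1/8}E(4\Lambda\tau)+\cF+e^{C_*\tau-T}\big)\Big)(\cE+\cF).
\end{align*}
Fix $\sigma\ge\max(\sigma_0,M^2)$ so that $C\sigma^{-1/2}\le1/4$. Either $\cE\le\cF$, or the first term can be absorbed. Using \eqref{nutau} once more, we find in both cases that
\[
E(\tau)\le C_*\big(\tau^{-1/8}E(4\Lambda\tau)+\cF(\tau)+e^{C_*\tau-T}\big).
\]
Use this inequality eight times, at the scales $(4\Lambda)^l\tau$ with $0\le l\le7$. Since $\cF(4\Lambda\tau)\le4\Lambda\cF(\tau)$ and $E(\tau)\le C\tau\cF(\tau)$, the result follows.
\end{proof}

\section{Stability estimates for the magnetic fields}\label{sec:mag}

Now $\sigma$ is fixed, and implicit constants depend on $n,\Omega,M,s$. Both stability theorems are trivial for bounded $T$, so we assume that $T$ is large. Let $T_1=cT$, with $c>0$ so small that Proposition \ref{prop:main} gives
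\begin{equation}\label{main}
E(\tau)\lesssim\cF(\tau)+e^{-T/2},\qquad\tau_0\le\tau\le T_1 .
\end{equation}
Put $W=\omega_a(1/T)+1/T$, and note that $W\lesssim1$. We shall use repeatedly that compactly supported $W^{1,2n}$ functions are multipliers on $H^s$ for $|s|\le1$, and also for the norms $\|\cdot\|_{\pm1,\tau}$, uniformly in $\tau\ge1$.

\begin{lemma}\label{lem:beta}
We have $\|m_{T_1}\beta\|\lesssim W/T$, and $\|\beta\|_{H^{-s}}\lesssim T^{-s}W$ for $0\le s\le1$.
\end{lemma}

\begin{proof}
By \eqref{main} with $\tau=T_1$,
\[
\|m_{T_1}\beta\|\lesssim T^{-1}\|\beta\|+T^{-2}.
\]
By Lemma \ref{lem:gauge}, both $\dv\beta$ and $d\beta-w\gamma\,da$ are bounded in $L^2$. Hence
\[
\|(1-m_{T_1})\beta\|\lesssim\|d\beta\|_{-1,T}+\|\dv\beta\|_{-1,T}\lesssim\|da\|_{-1,T}+T^{-1}\lesssim W .
\]
The last step holds because $\min(1,|\xi|^2/T^2)$ is comparable to the mean of $|e^{ih\cdot\xi}-1|^2$ over $|h|\le1/T$. Adding the two inequalities and absorbing gives $\|\beta\|\lesssim W$. Both claims follow.
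\end{proof}

\begin{lemma}\label{lem:gamma}
If $T$ is large enough, then $|\gamma|\gtrsim1$.
\end{lemma}

\begin{proof}
The function $\gamma$ is bounded in $C^{1/2}$ and satisfies $D\gamma=a\gamma-b$. By Lemma \ref{lem:beta}, $\gamma_\lambda=\rho_\lambda*\gamma$ satisfies
\[
|\nabla\gamma_\lambda|\le2M|\gamma_\lambda|+C_*\big(\lambda^{-1/2}+\lambda^{1+n/2}T^{-1}\big).
\]
For $\lambda\ge1$ it equals $1$ outside $B_{R_1+1}$. Choose $\lambda$ large and then $T$ large. Gronwall's inequality along a segment ending outside this ball gives $|\gamma_\lambda|\ge\frac12e^{-2M(R_1+1)}$. Finally $|\gamma-\gamma_\lambda|\le C_*\lambda^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mag}]
We have $a=b/\gamma+D\gamma/\gamma$, and the last term is closed. Therefore
\[
\|da\|_{H^{-1-s}}\lesssim\|b/\gamma\|_{H^{-s}}\lesssim\|\beta\|_{H^{-s}}\lesssim T^{-s}W. \qedhere
\]
\end{proof}

\section{Stability estimates for the electric potentials}\label{sec:el}

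We first estimate $\nu$, and then separate the electric potentials from the magnetic terms in \eqref{bv}.

\begin{lemma}\label{lem:nu}
For $0<s\le1$ we have $\|\nu\|_{H^{-s}}\lesssim T^{-s}+WT^{-1}\log T$. Moreover $\|m_{T_1}\nu\|\lesssim W$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{main} with $\tau=T_1$ and Lemma \ref{lem:beta}. For the first, let $\tau$ run over the numbers $2^{-l}T_1$, $l\ge0$, down to a value $\tau_1$ comparable to a large constant. By \eqref{main} and Lemma \ref{lem:beta},
\[
\|m_\tau\nu\|\lesssim\tau W/T+\|\nu\|_{-1,\tau_1}+e^{-T/2}.
\]
Hence, with constants independent of $\tau_1$,
\[
\|\nu\|_{-1,\tau_1}\lesssim\sum_\tau\tau^{-1}\|m_\tau\nu\|+T^{-1}\lesssim WT^{-1}\log T+\tau_1^{-1}\|\nu\|_{-1,\tau_1}+T^{-1}.
\]
The middle term is absorbed when $\tau_1$ is large. Insert the resulting bound on $\|m_\tau\nu\|$ into $\|\nu\|_{H^{-s}}\lesssim\sum_\tau\tau^{-s}\|m_\tau\nu\|+T^{-s}$.
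\end{proof}

\begin{proof}[Proof of Theorem \ref{th:electric-dummy}]\renewcommand{\qedsymbol}{}\end{proof}
\vspace{-2.2\baselineskip}
\noindent\emph{Proof of \eqref{el1}.}
Put $b'=b/\gamma$. Since $b'-a$ is closed and compactly supported, $b'=a^c+\nabla g$ with $g=\Delta^{-1}\dv b'$. By \eqref{bv},
\[
q_1+(A_1^c)^2-q_2-(A_2^c)^2=\frac{\nu}{w\gamma}-\nabla g\cdot\mathsf A .
\]
For $s<1$ the first term is $O(T^{-s})$ in $H^{-s}$, by Lemma \ref{lem:nu}. As $b'$ has compact support and $n\ge3$, we have $\|g\|\lesssim\|b'\|_{H^{-1}}\lesssim T^{-1}$. Thus $\|\nabla g\|^2\le\|g\|\|\dv b'\|\lesssim T^{-1}$. The functions $g$ and $\nabla g$ are also bounded in $L^4$. By H\"older's inequality, for any fixed $\epsilon>0$,
\[
\|g\mathsf A\|\lesssim T^{-1+\epsilon},\qquad\|\nabla g\cdot\mathsf A\|\lesssim T^{-1/2+\epsilon}.
\]
Since $\nabla g\cdot\mathsf A=\dv(g\mathsf A)$, interpolation gives
\[
\|\nabla g\cdot\mathsf A\|_{H^{-s}}\lesssim T^{-s-(1-s)/2+\epsilon}.
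\]
Take $\epsilon=(1-s)/2$.

\medskip
\noindent\emph{Proof of \eqref{el2}.}
Let $W'=\omega+1/T\ge W$ and $t=T_1/8$. Write
\[
w\gamma(q_1-q_2)=\nu-N_1-N_2-N_3,
\]
where
\[
N_1=\beta\cdot(1-m_t)\mathsf A,\quad N_2=m_{T_1}\beta\cdot m_t\mathsf A,\quad N_3=(1-m_{T_1})\beta\cdot m_t\mathsf A .
\]
If $1/p=1/2+s/n$, then $L^p\subset H^{-s}$. The map $A\mapsto A^c$ is bounded on $L^{n/s}$. Interpolating between $L^2$ and $L^\infty$, we get $\|(1-m_t)\mathsf A\|_{L^{n/s}}\lesssim W'^{\,2s/n}$. By Lemma \ref{lem:beta},
\[
\|N_1\|_{L^p}\lesssim W'^{\,1+2s/n},\qquad\|N_2\|_{L^p}\lesssim T^{-1}.
\]
The term $N_3$ is bounded in $L^2$ and has spectrum in $|\xi|\ge6t$. So it is $O(T^{-s})$ in $H^{-s}$. Finally,
\[
W'T^{-1}\log T\lesssim T^{-1}+W'^{\,1+2s/n},
\]
as one sees by distinguishing whether or not $W'\le1/\log T$. Lemmas \ref{lem:nu} and \ref{lem:gamma} now give \eqref{el2}.

\medskip
\noindent\emph{Proof of \eqref{el3}.}
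Apply $m_t$ to the same decomposition. We have $m_tN_3=0$ and $\|m_t\nu\|\lesssim W$. Also $\|N_2\|\lesssim T^{1/2}\|m_{T_1}\beta\|\lesssim W$ by Bernstein's inequality. The field $(1-m_t)\mathsf A$ is $t$-bounded, by the kernel bounds of Section \ref{sec:bd}. So \eqref{mult} and duality give $\|m_tN_1\|\lesssim\|\beta\|\lesssim W$. For the high frequencies, $w\gamma$ is locally bounded in $H^1\cap L^\infty$, so
\[
\|(1-m_t)\big(w\gamma(q_1-q_2)\big)\|\lesssim\omega_{q_1-q_2}(1/T)+1/T .
\]
Dividing by $w\gamma$ completes the proof of Theorem \ref{th:el}. \qed

\section{Estimating the pair of conjugated operators}\label{sec:key}

In this section we prove Proposition \ref{prop:key}. We begin with an inequality in the variable $z$ alone, which is where $n\ge3$ is needed. Matrices carry the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:melin}
Take $\tau=1$ in the definition of $\psi$. If $K=K(n)$ is large, there is $c_n>0$ with the following property. Let $f,g\in C_0^\infty(\R^n)$, $\eta\in\C^n$ and $c\ge0$, and put $V=(\nabla-\nabla\psi-cz)f+\eta g$. Then
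\begin{multline*}
\int8\psi''V\cdot\ov V+8\re\big(\ov f\,\nabla\Delta\psi\cdot V\big)+(2\Delta^2\psi-8|\psi''|^2)|f|^2\,dz\\
\ge c_n\int\jb z^{-11/8}|V|^2+\jb z^{-9/4}|f|^2\,dz .
\end{multline*}
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $K$. The Hessian $H=\psi''$ has the radial eigenvalue $\mu=K\jb z^{-9/8}$. Its tangential eigenvalue $\mu'$ has multiplicity $n-1$ and satisfies $\mu\le\mu'\le CK\jb z^{-1}$. Since $n\ge3$,
\begin{equation}\label{eig}
2\big(|H|^2-\mu'^2\big)=2(n-2)\mu'^2+2\mu^2\ge|H|^2+\mu^2 .
\end{equation}
Let $\epsilon>0$ be small and put $\tilde H=(1-\epsilon\jb z^{-1/4})H$. Take a partition of unity $\sum\chi_i^2=1$, subordinate to balls with centres $z_i$ and radii $\epsilon\jb{z_i}^{5/8}$, such that $\sum|\nabla\chi_i|^2\le C\epsilon^{-2}\jb z^{-5/4}$. The subscript $i$ on $H,\mu,\mu'$ denotes the value at $z_i$. On the $i$-th ball $|H-H_i|\le C\epsilon K\jb{z_i}^{-11/8}$, and therefore
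\[
H\ge\tilde H\ge(1-\epsilon_i)H_i,\qquad\epsilon_i=C\epsilon\jb{z_i}^{-1/4}.
\]
Write $Z=\nabla-\nabla\psi-cz$, $f_i=\chi_if$ and $V_i=Zf_i+\eta\chi_ig=\chi_iV+f\nabla\chi_i$. Let $\pi$ be the orthogonal projection onto $(H_i^{1/2}\eta)^\perp$ in $\C^n$. Then
\[
H_iV_i\cdot\ov{V_i}\ge|\pi H_i^{1/2}Zf_i|^2 .
\]
For a constant vector $\zeta\in\C^n$, commuting $\zeta\cdot Z$ with its adjoint gives $\|\zeta\cdot Zf_i\|^2\ge2\int(H\zeta\cdot\ov\zeta)|f_i|^2$. Sum this over the rows of $\pi H_i^{1/2}$, and use $\operatorname{tr}(\pi H_i^2)\ge|H_i|^2-\mu_i'^2$. By \eqref{eig},
\[
\int\tilde HV_i\cdot\ov{V_i}\ge(1-\epsilon_i)^2\big(|H_i|^2+\mu_i^2\big)\|f_i\|^2\ge\int\big(|H|^2+\tfrac12\mu^2\big)|f_i|^2 .
\]
The last step holds for a small $\epsilon=\epsilon(n)$, since $\epsilon_i|H_i|^2$ and $\big||H|^2-|H_i|^2\big|$ are at most $C\epsilon\mu_i^2$. Summing over $i$, we obtain
\[
\int HV\cdot\ov V-|H|^2|f|^2\ge\int\epsilon K\jb z^{-11/8}|V|^2+\big(\tfrac12K^2-C\epsilon^{-2}K\big)\jb z^{-9/4}|f|^2 .
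\]
For the remaining terms, $|\Delta^2\psi|\le CK\jb z^{-3}$ and
\[
|\nabla\Delta\psi||V||f|\le\tfrac12\epsilon K\jb z^{-11/8}|V|^2+C\epsilon^{-1}K\jb z^{-21/8}|f|^2 .
\]
They are absorbed when $K$ is large.
\end{proof}

We return to $\R^{2n}$. Put
\[
Z_k=\nabla_k-\nabla_k\phi,\qquad P_k=Z_k\cdot Z_k,\qquad\text{so that}\quad P_k^*=e^{-\phi}\Delta_ke^\phi .
\]
For $f=(f_1,f_2)$ define
\[
\cD f=(P_1f_1+P_2f_2,\ P_2^*f_1-P_1^*f_2),\qquad Q(f)=\|\cD f\|^2 .
\]
Let $\cU=\{\min(|x|,|y|)\le R_*+2\}$, and write $\|\cdot\|_\cU$ for the norm of $L^2(\cU)$. When the $k$-th variable lies in $B_{R_*+2}$, we have $|\nabla_k\phi|\le C\tau$ and $|\nabla_k^2\phi|\le C\tau^2$. The interior estimate for $\Delta_k$ on balls of radius $1/\tau$ then gives
\begin{equation}\label{loc}
\|\nabla_ku\|_{L^2(\mathcal V_k)}+\tau^{-1}\|\nabla_k^2u\|_{L^2(\mathcal V_k)}\le C\big(\tau\|u\|_\cU+\tau^{-1}\|P_k^*u\|\big),
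\end{equation}
where $\mathcal V_k$ is the set on which the $k$-th variable lies in $B_{R_*+1}$.

\begin{lemma}\label{lem:basic}
There is $\Lambda=\Lambda(n)$ such that, for $\tau\ge\tau_0$ and $f\in C_0^\infty(\R^{2n};\C^2)$,
\begin{gather}
\sum_{j,k}\|P_k^*f_j\|^2+\sigma^2\|f\|^2+\sigma\tau^2\|f\|_\cU^2\le CQ(f),\label{B1}\\
\|\nabla_X(\chi f)\|\le C_*\tau^{-1/8}Q(f)^{1/2},\label{B2}\\
\|(1-m_{\Lambda\tau})(\chi f)\|\le C_*\tau^{-2}Q(f)^{1/2}.\label{B3}
\end{gather}
\end{lemma}

\begin{proof}
Write $Q=Q(f)$.

\emph{Step 1: an identity.} Expanding the squares gives
\[
Q=\sum_{j,k}\|P_k^*f_j\|^2+\sum_{j,k}\jb{[P_k^*,P_j]f_j,f_k}.
\]
Let $p,r$ be two of the $2n$ coordinates, and put $\mathsf Z_p=\p_p-\phi_p$. Then $[\mathsf Z_r^*,\mathsf Z_p]=2\phi_{pr}$, and hence
\[
[(\mathsf Z_r^*)^2,\mathsf Z_p^2]=8\mathsf Z_r^*\phi_{pr}\mathsf Z_p+4\phi_{prr}\mathsf Z_p+4\mathsf Z_r^*\phi_{ppr}+2\phi_{pprr}-8\phi_{pr}^2 .
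\]
The blocks of $\phi''$ are $\psi''+\sigma I$ on the diagonal and $-\psi''$ off it. Also
\[
\|Z_jf_j\|^2=\|Z_j^*f_j\|^2+2\int(\Delta\psi+n\sigma)|f_j|^2 .
\]
With $f_\pm=f_1\pm f_2$ and $V=Z_1f_1-Z_2f_2$, we arrive at
\begin{equation}\label{identity}
Q=\sum_{j,k}\|P_k^*f_j\|^2+8\sigma\sum_j\|Z_j^*f_j\|^2+8n\sigma^2\|f\|^2+Q_\psi,
\end{equation}
where
\[
Q_\psi=\int8\psi''V\cdot\ov V+8\re\big(\ov{f_+}\,\nabla\Delta\psi\cdot V\big)+(2\Delta^2\psi-8|\psi''|^2)|f_+|^2 .
\]

\emph{Step 2: positivity of $Q_\psi$.} Put
\[
Z_X=Z_1+Z_2=\nabla_X-2\sigma X,\qquad Z_z=\tfrac12(Z_1-Z_2)=\nabla_z-\nabla\psi-\tfrac\sigma2z .
\]
Then $V=Z_zf_++\frac12Z_Xf_-$. By Plancherel's theorem, the Bargmann transform
\[
u\longmapsto e^{-|\re\eta|^2/(4\sigma)}\int e^{-\eta\cdot X-\sigma|X|^2}u(X)\,dX
\]
is a constant multiple of an isometry from $L^2(\R^n)$ into $L^2(\C^n)$. It turns $Z_X$ into multiplication by $\eta$. Apply Lemma \ref{lem:melin} for each $\eta$, after dilating $z$ by $\tau$. This gives
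\begin{equation}\label{Qpsi}
\int\tau^2\jb{\tau z}^{-11/8}|V|^2+\tau^4\jb{\tau z}^{-9/4}|f_+|^2\le CQ_\psi .
\end{equation}
So each term of \eqref{identity} is non-negative and at most $Q$. This proves \eqref{B1} except for its last term.

\emph{Step 3: near the diagonal.} Let $\vartheta=\vartheta_0(\tau z)$, where $\vartheta_0$ is a compactly supported cut-off equal to $1$ on a ball $B_{C_0}$. Let $\mathsf H=Z_X^*\cdot Z_X$ and $\Theta=Z_X\mathsf H^{-1}$. By \eqref{osc},
\[
Z_X^*\cdot\Theta=I,\qquad\|\Theta\|\le\sigma^{-1/2},\qquad\|\Theta\cdot Z_X^*\|\le C .
\]
Pair $V=Z_Xf_1-Z_2f_+$ with $\vartheta^2\Theta f_1$ to get
\[
\|\vartheta f_1\|^2=\jb{V,\vartheta^2\Theta f_1}+\jb{f_+,Z_2^*\cdot(\vartheta^2\Theta f_1)}.
\]
We have $Z_2^*=\frac12Z_X^*-Z_z^*$. The operator $Z_z^*=Z_1^*-\frac12Z_X^*$ commutes with $\Theta$. Therefore
\[
\|Z_2^*\cdot(\vartheta^2\Theta f_1)\|\le C\sigma^{-1/2}\big(\tau\|\vartheta f_1\|+\|Z_1^*f_1\|\big).
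\]
By \eqref{Qpsi}, the norms of $V$ and $f_+$ on $\supp\vartheta$ are at most $C\tau^{-1}Q^{1/2}$ and $C\tau^{-2}Q^{1/2}$ respectively. Also $\|Z_1^*f_1\|^2\le Q/\sigma$. It follows that
\begin{equation}\label{near}
\sigma\tau^2\|\vartheta f_1\|^2\le CQ .
\end{equation}

\emph{Step 4: away from the diagonal.} Let $\chi_2$ be a cut-off equal to $1$ on $\cU$ and supported in $\{\min(|x|,|y|)\le R_*+3\}$. By \eqref{identity},
\[
\int\big(|\nabla_1\phi|^2-\Delta_1\phi\big)\chi_2^2|f_1|^2\le\|Z_1^*(\chi_2f_1)\|^2\le CQ/\sigma .
\]
We have $\nabla_1\phi=\nabla\psi+\sigma x=(\nabla\psi+\sigma z)+\sigma y$, and $\nabla\psi$ points in the direction of $z$. So on $\supp\chi_2$,
\[
|\nabla_1\phi|\ge|\nabla\psi|-\sigma(R_*+3).
\]
Hence the factor in parentheses is at least $\tau^2/2$ when $\tau|z|\ge C_0$, for a suitable $C_0(n)$. It is at least $-C\tau^2$ everywhere. With \eqref{near} this gives $\sigma\tau^2\|f_1\|_\cU^2\le CQ$. The same holds for $f_2$ by symmetry, and \eqref{B1} is proved.

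\emph{Step 5: proof of \eqref{B2}.} Let $g=\chi f$ and $V_g=Z_1g_1-Z_2g_2$. By \eqref{loc} and \eqref{B1}, we have $Q(g)\le CQ$ and
\[
\tau\|g\|+\|\nabla g\|+\|Z_k^*g_j\|+\|P_k^*g_j\|\le CQ^{1/2}.
\]
Since $z$ is bounded on $\supp g$, \eqref{Qpsi} gives $\|V_g\|\le C_*\tau^{-5/16}Q^{1/2}$. Now
\[
Z_X\cdot Z_Xg_2=(P_1+P_2)g_2+2P_1g_1-2Z_1\cdot V_g .
\]
Pair this with $g_2$, and move the operators on the right onto that factor. We obtain
\[
\|\nabla_Xg_2\|^2-4\sigma^2\|Xg_2\|^2=-\re\jb{Z_X\cdot Z_Xg_2,g_2}\le C_*\tau^{-5/16}Q .
\]
The same argument applies to $g_1$, and \eqref{B2} follows.

\emph{Step 6: proof of \eqref{B3}.} Let $P_k^0=e^{-\psi}\Delta_ke^\psi$. The bounds in Step 5 give $\|P_k^0g_j\|\le C_*Q^{1/2}$. The operator $P_k^0$ commutes with $m_{\Lambda\tau}$. So $h=(1-m_{\Lambda\tau})g$ satisfies
\[
\|\nabla^2h\|\le C\sum_k\|\Delta_kh\|\le C_*Q^{1/2}+C\big(\tau\|\nabla h\|+\tau^2\|h\|\big),
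\]
with $C=C(n)$. The frequencies of $h$ have size at least $\Lambda\tau/2$. So the last two terms are absorbed when $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\cT_k=-e^{-\phi}\cL_ke^\phi$, with formal adjoint $\cT_k^\dagger$, and put
\begin{gather*}
\tilde\cD f=(\cT_1^\dagger f_1+\cT_2^\dagger f_2,\ \cT_2f_1-\cT_1f_2),\\
\cX(f)=\tau\|f\|_\cU+\tau^{-1}Q(f)^{1/2}.
\end{gather*}
By \eqref{form}, the local form of \eqref{mult}, and \eqref{loc},
\begin{equation}\label{pert}
\|(\cT_k-P_k^*)u\|+\|(\cT_k^\dagger-P_k)u\|\le C\big(\tau\|u\|_\cU+\tau^{-1}\|P_k^*u\|\big).
\end{equation}
With \eqref{B1} this gives
\[
\|(\tilde\cD-\cD)f\|\le C\cX(f)\le C\sigma^{-1/2}Q(f)^{1/2}.
\]
So for $\sigma\ge\sigma_0(n,M)$ we have $Q(f)^{1/2}\le2\|\tilde\cD f\|$.

These estimates and Lemma \ref{lem:basic} extend to every $f\in L^2$ with $\tilde\cD f\in L^2$. Indeed, the principal symbol of $\tilde\cD$ has determinant $-|\xi_x|^4-|\xi_y|^4$, so the system is elliptic. Its lower order terms map $H^t_{loc}$ to $H^{t-3/2}_{loc}$ for $0\le t\le3/2$, by the Sobolev inequality, duality and interpolation. Hence $f\in H^2_{loc}$. For large $L$, the coefficient $\nabla\phi$ is $O(L)$ on the shell $|(x,y)|\sim L$. So the norm of $\nabla f$ on this shell is $O(L\|f\|+L^{-1}\|\tilde\cD f\|)$, with the norms on the right taken over a slightly larger shell. It follows that the commutator of $\tilde\cD$ with a cut-off at scale $L$, applied to $f$, tends to zero in $L^2$. Thus $f$ is a limit of test functions in the graph norm.

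Let $\cT u=(\cT_1u,\cT_2u)$ be the maximal operator on $L^2$. Its kernel is $e^{-\phi}\cK$. Since $\cL_1$ and $\cL_2$ act in different variables, every $F$ in the closure of the range of $\cT$ satisfies $\cT_2F_1-\cT_1F_2=0$. If $F$ is also in the domain of $\cT^*$, then $\tilde\cD F=(\cT^*F,0)$, and so $\|F\|\le C\|\cT^*F\|$. Hence $\cT^*$ has closed range, equal to $(\ker\cT)^\perp$. Let $G_0$ be the orthogonal projection of $G$ onto $\ker\cT$. We obtain $F$ with
\[
\tilde\cD F=(G-G_0,0),\qquad\|G_0\|\le\delta,\qquad Q(F)^{1/2}\le2\|G\| .
\]
For $S$ as in the statement, $\jb{e^{-\phi}S,G-G_0}=\sum_k\jb{\cT_k(e^{-\phi}S),F_k}$. By \eqref{pert}, it only remains to bound $\tau\|F\|_\cU$ by the first factor in the statement.

For $\lambda\ge\tau$ put $\Pi_\lambda=1-\chi(1-m_\lambda)\chi$, and note that $\Pi_\lambda G=\chi m_\lambda G$. We claim that $\|[\cD,\Pi_\lambda]F\|\le C\cX(F)$. The commutators with $\chi$ obey this bound by \eqref{loc}. The coefficients of $\cD$ depend on $X$ only through $\sigma X$, and $[X,m_\lambda]$ has norm at most $C/\lambda$. So the commutator with $m_\lambda$ contributes at most $C_*\tau^{-1}\cX(F)$, which proves the claim. Consequently
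\begin{equation}\label{PiF}
Q(\Pi_\lambda F)^{1/2}\le\|m_\lambda G\|+C\big(\delta+\cX(F)\big).
\end{equation}
Now
\begin{align*}
\tau\|F\|_\cU&\le\tau\|\Pi_\tau F\|_\cU+\tau\|(1-m_\tau)\chi F\|\\
&\le\tau\|\Pi_\tau F\|_\cU+\|\nabla_X(\chi\Pi_{\Lambda\tau}F)\|+\tau\|(1-m_{\Lambda\tau})\chi F\| .
\end{align*}
Estimate the three terms by \eqref{B1}, \eqref{B2} and \eqref{B3} respectively, and use \eqref{PiF}. We get
\begin{multline*}
\tau\|F\|_\cU\le C\sigma^{-1/2}\|m_\tau G\|+C_*\big(\tau^{-1/8}\|m_{\Lambda\tau}G\|+\tau^{-1}\|G\|+\delta\big)\\
+\big(C\sigma^{-1/2}+C_*\tau^{-1/8}\big)\tau\|F\|_\cU .
\end{multline*}
The last term is absorbed by enlarging first $\sigma_0$ and then $\tau_0$.
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

Here we prove Theorem \ref{th:opt}. Parts (a) and (b) use a real-valued variant of Mandache's example \cite{Ma}.

After a translation, $B_{3r}\subset\Omega$ for some $r>0$. The potentials will be supported in $B_r$. They will be so small that the forms $\cB_j=\cB_{A_j,q_j}$ are uniformly coercive on $H_0^1(\Omega)$. Solving the Dirichlet problems, one sees that
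\begin{equation}\label{distup}
\dist(C_1,C_2)\lesssim\sup|(\cB_1-\cB_2)(u_1,u_2)| .
\end{equation}
The supremum is over solutions of norm one in $H^1(\Omega)$, one for either operator and one for the transpose of the other.

Let $\vartheta$ be the polar angle in the $(x_1,x_2)$ plane. Let $\zeta\in C_0^\infty(B_r)$ be real, small, non-zero, independent of $\vartheta$, and zero near $x_1=x_2=0$. For integers $N\to\infty$ put
\[
p_N=N^{-\varepsilon}\zeta\cos N\vartheta .
\]
The required a priori bounds hold, because $\|p_N\|\lesssim N^{-\varepsilon}$ and $\|\nabla p_N\|\lesssim N^{1-\varepsilon}$, with small constants. Take $A_1=-A_2=p_Ne_3$ in (a), and $q_1=-q_2=p_N$ in (b).

The expression in \eqref{distup} equals, up to sign and the order of the indices, $\jb{(\Lambda_1-\Lambda_2)u_1,u_2}$. Here $\Lambda_j$ are the Dirichlet-to-Neumann maps of $B_{2r}$, and the pairing is bilinear on $\p B_{2r}$. The functions $u_j$ are harmonic in $r<|x|<3r$, hence uniformly analytic near this sphere. So their modes $e^{ik\vartheta}$ with $|k|\ge N/2$ contribute $O(e^{-cN})$.

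Each operator is invariant under rotation by $2\pi/N$. It therefore couples two modes $k,l$ with $|k|,|l|<N/2$ only when $k+l=0$. Such a pairing is unchanged by every rotation. Rotation by $\pi/N$ exchanges the two operators, so these modes contribute nothing to the difference. Thus \eqref{hyp} holds with $T$ comparable to $N$.

The inequality $\|f\|^2\le\|f\|_{H^{-t}}\|f\|_{H^t}$ gives
\[
\|p_N\|_{H^{-s}}\gtrsim N^{-s-\varepsilon},\qquad\|d(p_Ne_3)\|_{H^{-1-s}}\gtrsim\|\p_\vartheta p_N\|_{H^{-1-s}}\gtrsim N^{-s-\varepsilon}.
\]
This proves (a) and (b). The same duality argument gives the corresponding lower bounds in Besov norms.

For (c), take $A_1=\zeta\cos(Nx_1)e_3$, $q_1=-A_1^2$, and $A_2=0$, $q_2=0$. With $F=N^{-1}\zeta\sin(Nx_1)$ we have $A_1=(\p_1F)e_3-(\p_3F)e_1+O(1/N)$. Integration by parts gives
\begin{align*}
(\cB_1-\cB_2)(u,v)&=i\int A_1\cdot(u\nabla v-v\nabla u)\\
&=-2i\int F(\p_1u\,\p_3v-\p_3u\,\p_1v)+O(1/N)\|u\|_{H^1(\Omega)}\|v\|_{H^1(\Omega)}.
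\end{align*}
Hence $\dist(C_1,C_2)\lesssim1/N$, while $q_1-q_2$ converges weakly to $-\zeta^2/2$. \qed

\end{document}
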